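# Neutrino masses in the see-saw mechanism: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neutrino mass spectra that the see-saw mass term can produce from given Dirac masses are determined completely. The conditions are inequalities between products of masses. They are exact at tree level and hold for any number of flavour and right-handed fields. For three flavours they are written out explicitly, and the allowed region of the light-heavy mixing angles is also found.

## I. Introduction

The see-saw mechanism [1] connects the light neutrino masses, the heavy neutrino masses and the Dirac masses. Bilenky's lecture [2] is a review and has no single theorem. Its quantitative statement on the origin of neutrino masses is the formula

$$m_k\simeq d_k^2/M_k,\qquad k=1,2,3,\tag{1}$$

where $d_k$ is a Dirac mass, together with the conclusion $m_1\ll m_2\ll m_3$. Formula (1) requires that the generations do not mix and that $M_k\gg d_k$. The closest later results on the general case are the following.

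1. In 2001 Casas and Ibarra parametrized all Dirac mass matrices that give prescribed neutrino masses at leading order [3].
2. In 2006 Casas, Ibarra and Jiménez-Alburquerque asked which light spectra follow from given $d_k$ and $M_k$ [4]. At leading order they treated two generations exactly and obtained bounds for three.
3. Besnard [5] and Flieger and Gluza [6] proved bounds on the light and heavy masses without the see-saw expansion.
4. Lower bounds on the mixing of a single heavy neutrino were derived in [7].
5. In 2026 a special exact solution with separated families was studied [8], and Qamar derived necessary singular-value bounds for at most three right-handed fields [9].
6. In matrix theory, Fomin, Fulton, Li and Poon related the singular values of a symmetric matrix to those of its off-diagonal block [10]. Both diagonal blocks are arbitrary there, so the zero block of the see-saw is not taken into account.

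To our knowledge, conditions that are both necessary and sufficient have not been given, even for three generations at leading order. We obtain them here for any number of fields and without an expansion.

For three generations, let $m_1\le m_2\le m_3\le M_1\le M_2\le M_3$ be the physical masses. We show that they are compatible with the Dirac masses $d_1\le d_2\le d_3$ if and only if

$$
\begin{gathered}
d_1^2d_2^2d_3^2=m_1m_2m_3M_1M_2M_3,\\
m_1m_2\le d_1^2\le\min(m_1M_3,\ m_2M_2,\ m_3M_1),\\
\max(m_1M_1,\ m_2m_3)\le d_2^2\le\min(m_3M_3,\ M_1M_2),\\
\max(m_1M_3,\ m_2M_2,\ m_3M_1)\le d_3^2\le M_2M_3 .
\end{gathered}\tag{2}
$$

Masses are always numbered in increasing order, for either neutrino mass ordering.

## II. The Dirac and Majorana mass term

Consider $n$ flavour fields and $N$ right-handed fields, and put $p=n+N$. The mass matrix is

$$\mathcal M=\begin{pmatrix}0&m_D\\ m_D^T&M_R\end{pmatrix},\qquad M_R^T=M_R .\tag{3}$$

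Its singular values $\mu_1\le\dots\le\mu_p$ are the masses of the Majorana neutrinos. The singular values $d_1\le\dots\le d_n$ of $m_D$ are the Dirac masses.

For each vanishing $d_k$ a massless combination of flavour fields decouples, which lowers $n$ by one. We may therefore assume $d_1>0$ and $N\ge n$. We also assume $\mu_1>0$, and remove this restriction in Sec. V.

Write $\mathcal M=\mathcal U^*\eta\mu\,\mathcal U^\dagger$, with $\mu=\mathrm{diag}(\mu_k)$. Two cases will be treated together.

I. *The complex case.* The matrix $\mathcal M$ is arbitrary, $\mathcal U$ is unitary and $\eta=1$.

II. *The real (CP-conserving) case.* The matrix $\mathcal M$ is real, $\mathcal U$ is orthogonal, and $\eta$ is the diagonal matrix of relative CP parities $\eta_k=\pm1$.

Let $W$ consist of the first $n$ columns of $\mathcal U^\dagger$. The upper left blocks of $\mathcal M$ and $\mathcal M^\dagger\mathcal M$ are $W^T\eta\mu W$ and $W^\dagger\mu^2W=m_D^*m_D^T$. After a rotation of the flavour fields we have

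$$W^\dagger W=1,\qquad W^T\eta\mu W=0,\qquad W^\dagger\mu^2W=\mathrm{diag}(d_k^2).\tag{4}$$

Conversely, any solution of (4) can be completed to a unitary (or orthogonal) matrix $\mathcal U^\dagger$. This defines a matrix (3) with the required masses. The problem is thus to decide when (4) can be solved.

## III. The Horn inequalities

We need four known results on sums of matrices.

Let $I=\{i_1<\dots<i_\ell\}$, $J$ and $K$ be subsets of $\{1,\dots,n\}$ with $\ell$ elements each, $1\le\ell\le n$. They form a *Horn triple* if

$$\sum_{I}i+\sum_{J}j=\sum_{K}k+\tfrac12\ell(\ell+1),$$

and if, for every Horn triple $(I',J',K')$ of subsets of $\{1,\dots,\ell\}$ with $\ell'<\ell$ elements,

$$\sum_{a\in I'}i_a+\sum_{b\in J'}j_b\le\sum_{c\in K'}k_c+\tfrac12\ell'(\ell'+1).$$

This recursive definition is symmetric in $I$ and $J$. For non-decreasing lists $\alpha,\beta,\gamma$ of $n$ real numbers, consider the following inequalities, each imposed for all Horn triples:

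$$\sum_K\gamma_k\ge\sum_I\alpha_i+\sum_J\beta_j,\tag{5}$$

$$\sum_K\gamma_{n+1-k}\le\sum_I\alpha_{n+1-i}+\sum_J\beta_{n+1-j}.\tag{6}$$

**(A)** Hermitian matrices $A$, $B$, $A+B$ with spectra $\alpha$, $\beta$, $\gamma$ exist if and only if (5) and (6) hold. They can then be chosen real. This is Horn's conjecture, proved by Klyachko and by Knutson and Tao [11]; see [12], which includes the real case.

**(B)** Let $\alpha^-\le\alpha^+$ and $\beta^-\le\beta^+$ entry by entry. Suppose that (5) holds for $(\alpha^-,\beta^-,\gamma)$ and (6) holds for $(\alpha^+,\beta^+,\gamma)$. Then both hold for some $(\alpha,\beta,\gamma)$ with $\alpha^-\le\alpha\le\alpha^+$ and $\beta^-\le\beta\le\beta^+$. This is the interpolation result of Bercovici, Li and Timotin ([13], Proposition 3.2 with Theorem 2.1).

**(C)** Let $S$ be a real symmetric $2n\times2n$ matrix with eigenvalues $\sigma_1\le\dots\le\sigma_{2n}$. Let $\Omega$ be orthogonal with $\Omega^2=-1$. The spectrum of $S+\Omega^{-1}S\Omega$ is a list $\gamma$ taken twice, and (5) and (6) hold with $\alpha_i=\sigma_{2i-1}$, $\beta_j=\sigma_{2j}$. This was deduced by Chenciner and Jiménez-Pérez ([14], Theorem 4 and Corollary 5) from a lemma of [10].

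**(D)** Let $\Lambda$ be a real symmetric $q\times q$ matrix with eigenvalues $\lambda_1\le\dots\le\lambda_q$. As $V$ runs over the real $q\times k$ matrices with $V^TV=1$, the spectra $\sigma$ of $V^T\Lambda V$ are exactly the non-decreasing lists with $\lambda_i\le\sigma_i\le\lambda_{i+q-k}$ (Cauchy; Fan and Pall [15]).

## IV. From products to sums

For products of independent matrices, the logarithms of the singular values obey the same conditions as the eigenvalues of sums. This was proved by Klyachko [16], and by a deformation argument by Alekseev, Meinrenken and Woodward [17]. We borrow the idea of deforming a multiplicative problem into an additive one. We also use the observation, familiar from Horn's problem [18], that singular solutions split into blocks. Equations (4) are not of the type treated in those papers, so we give a direct proof.

Let $\Lambda$ and $\Delta$ be real diagonal matrices of sizes $p$ and $n$. Put

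$$E=\eta e^{t\Lambda},\qquad D=e^{t\Delta},\qquad f_t(x)=\frac{e^{2tx}-1}{2t},\qquad f_0(x)=x .$$

The function $f_t(x)$ is smooth in $(t,x)$ and strictly increasing in $x$. Consider the system

$$W^\dagger W=1,\qquad W^TEW=0,\qquad W^\dagger f_t(\Lambda)W=f_t(\Delta).\tag{7}$$

For $t=1$, $\Lambda=\ln\mu$ and $\Delta=\mathrm{diag}(\ln d_k)$, it is equivalent to (4).

**Lemma.** *In the complex case and in the real case, if (7) has a solution for one real $t$, then it has a solution for every real $t$.*

We prove this in three steps.

### A. A trace identity

Let $W$ solve (7). Then $W^\dagger E^2W=D^2$, and the matrix $W'=EW^*D^{-1}$ satisfies

$$W'^\dagger W'=1,\qquad W'^\dagger W=0 .$$

Hence $p\ge2n$. If $p=2n$, the matrix $\mathcal V=(W,W')$ is unitary, and

$$\mathrm{tr}\,\Lambda=2\,\mathrm{tr}\,\Delta .\tag{8}$$

Indeed, the upper left block of $\mathcal V^TE\mathcal V$ vanishes and its off-diagonal blocks equal $D$. So $|\det E|=(\det D)^2$, which gives (8) for $t\ne0$. For $t=0$ we have $W'=\eta W^*$, and the two diagonal blocks of $\mathcal V^\dagger\Lambda\mathcal V$ are both equal to $\Delta$.

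### B. Singular solutions split into blocks

Define

$$\Phi_t(W,c)=\big(W^\dagger W-1,\ \ W^TEW,\ \ W^\dagger f_t(\Lambda)W-f_t(\Delta+c)\big).$$

Here $c$ is a real variable if $p=2n$, and is fixed to zero if $p>2n$. The first and third components are Hermitian and the second is symmetric. In the real case all three are real symmetric.

Call a solution $W$ of (7) *singular* if the differential of $\Phi_t$ at $(W,0)$ is not onto this real vector space. Some nonzero triple $(P,Q,R)$ in that space is then orthogonal to the image of the differential. Variation of $W$ gives

$$WP+EW^*Q+f_t(\Lambda)WR=0.\tag{9}$$

If $p=2n$, variation of $c$ gives in addition $\mathrm{tr}\,(D^2R)=0$.

Multiplying (9) on the left by $W^\dagger$, we get $P=-f_t(\Delta)R$. Since $P$ and $R$ are Hermitian, $R$ commutes with $f_t(\Delta)$, and hence with $\Delta$ and $D$. Moreover $R\ne0$, since $R=0$ would give $P=0$ and then $Q=0$. Equation (9) becomes

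$$f_t(\Lambda)WR-Wf_t(\Delta)R=-EW^*Q.\tag{10}$$

Introduce the Hermitian matrices

$$\xi=D^2R,\qquad Y=WRW^\dagger,\qquad \Xi=W\xi W^\dagger+W'\xi^*W'^\dagger=W\xi W^\dagger+EY^*E .$$

They satisfy $\Xi W=W\xi$. The matrix $\Xi$ is not a multiple of the identity. It is nonzero, it has a kernel if $p>2n$, and its trace $2\,\mathrm{tr}\,\xi$ vanishes if $p=2n$.

We claim that $\Xi$ is real and commutes with $\eta$ and $\Lambda$. Multiplication of (10) by $2t$ gives $W\xi=E^2WR+2tEW^*Q$. Therefore

$$\Xi E=E^2YE+EY^*E^2+2t\,EW^*QW^\dagger E .$$

The right-hand side is symmetric, because $Y^T=Y^*$ and $Q^T=Q$. Thus

$$\Xi E=E\,\Xi^* .\tag{11}$$

In the real case, (11) says that $\Xi$ commutes with $E$. In the complex case, (11) and its complex conjugate give $\Xi E^2=E\Xi^*E=E^2\Xi$. There $E$ is positive, so $\Xi$ commutes with $E$, and (11) shows that $\Xi$ is real.

For $t\ne0$, both $\eta$ and $\Lambda$ are functions of $E$, and the claim follows. For $t=0$ we have $E=\eta$ and $\Xi=Y+\eta Y^*\eta$. Equation (10) then gives

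$$Z\equiv[\Lambda,Y]=WQ^*W^T\eta-\eta W^*QW^\dagger .$$

Hence $[\Lambda,\Xi]=Z+\eta Z^*\eta=0$, and the claim holds in this case too.

We can now diagonalize $\Xi$ by a real orthogonal matrix $O$ that commutes with $\eta$ and $\Lambda$. We can diagonalize $\xi$ by a unitary matrix $V$ that commutes with $\Delta$ and is real in the real case. The matrix $O^TWV$ again solves (7). By $\Xi W=W\xi$, its $(i,j)$ element vanishes unless the $i$th eigenvalue of $\Xi$ equals the $j$th eigenvalue of $\xi$.

Up to permutations, this solution is a direct sum of at least two blocks, one for each distinct eigenvalue of $\Xi$. Each block has fewer than $p$ rows and solves (7) for the corresponding parts of $\eta$, $\Lambda$ and $\Delta$. A block may have no columns, in which case it carries no equation.

### C. Continuation in $t$

We use induction on $p$. The Lemma is trivial if $n=0$, and also if $p<2n$, when there are no solutions. Let $\mathcal T$ be the set of $t$ for which (7) is solvable. It is closed, because the matrices with $W^\dagger W=1$ form a compact set. There are two possibilities.

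I. *A singular solution exists for some $t$.* By step B and the induction hypothesis, the system of each block is solvable for all $t$. Taking direct sums gives $\mathcal T=\mathbb R$.

II. *No solution is singular.* Let $t\in\mathcal T$. By the implicit function theorem, $\Phi_{t'}(W,c)=0$ has a solution for every $t'$ near $t$. If $p=2n$, identity (8) holds both for $\Delta$ and for $\Delta+c$, so $c=0$. Thus $\mathcal T$ is open as well as closed, and it is empty or equal to $\mathbb R$.

This proves the Lemma.

## V. The exact see-saw conditions

By the Lemma, (4) is solvable if and only if the system at $t=0$ is solvable:

$$W^\dagger W=1,\qquad W^T\eta W=0,\qquad W^\dagger\Lambda W=\Delta .\tag{12}$$

Here $\Lambda=\ln\mu$ and $\Delta=\mathrm{diag}(\ln d_k)$. From now on $\gamma_k=\ln d_k^2$.

### A. Conserved CP

Divide $W$ into the blocks $V_+/\sqrt2$ and $V_-/\sqrt2$, formed by the rows with $\eta_k=+1$ and $\eta_k=-1$. Divide $\Lambda$ into $\Lambda_\pm$ in the same way. System (12) becomes

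$$V_\pm^TV_\pm=1,\qquad V_+^T\Lambda_+V_++V_-^T\Lambda_-V_-=2\Delta .\tag{13}$$

Each parity must therefore occur at least $n$ times. Let $\alpha^-$ and $\alpha^+$ be the lists of the $n$ smallest and the $n$ largest eigenvalues of $\Lambda_+$. Define $\beta^\mp$ in the same way from $\Lambda_-$.

By (D), the spectra of the two terms in (13) can be any lists with $\alpha^-\le\alpha\le\alpha^+$ and $\beta^-\le\beta\le\beta^+$, and no others. The two terms can be rotated independently by $V_\pm\to V_\pm O_\pm$ with orthogonal $O_\pm$. Results (A) and (B) now give the following.

**Theorem 1.** *A real matrix (3) with given masses, CP parities and Dirac masses exists if and only if each parity occurs at least $n$ times, (5) holds for $(\alpha^-,\beta^-,\gamma)$, and (6) holds for $(\alpha^+,\beta^+,\gamma)$.*

### B. The general case

**Theorem 2.** *A complex matrix (3) with masses $\mu_k$ and Dirac masses $d_k$ exists if and only if, for every Horn triple $(I,J,K)$,*

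$$\prod_{k\in K}d_k^2\ \ge\ \prod_{i\in I}\mu_{2i-1}\prod_{j\in J}\mu_{2j},\tag{14}$$

$$\prod_{k\in K}d_{n+1-k}^2\ \le\ \prod_{i\in I}\mu_{p+1-2i}\prod_{j\in J}\mu_{p+2-2j}.\tag{15}$$

*Sufficiency.* Assign alternating parities $\eta_k=(-1)^{k+1}$. By the symmetry between $I$ and $J$, the conditions of Theorem 1 become (14) and (15). So there is even a real matrix with the required masses.

*Necessity.* Let $W=(O_1+iO_2)/\sqrt2$ solve (12) with $\eta=1$, where $O_1$ and $O_2$ are real. The first two equations say that $O=(O_1,O_2)$ has $2n$ orthonormal columns. Put

$$S=O^T\Lambda O=\begin{pmatrix}A&C\\C^T&B\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

The third equation reads $A+B+i(C-C^T)=2\Delta$. Hence

$$S+\Omega^{-1}S\Omega=\begin{pmatrix}A+B&C-C^T\\C^T-C&A+B\end{pmatrix}=\begin{pmatrix}2\Delta&0\\0&2\Delta\end{pmatrix}.$$

By (C), inequalities (5) and (6) hold with $\alpha_i=\sigma_{2i-1}$ and $\beta_j=\sigma_{2j}$, where $\sigma$ is the spectrum of $S$. By (D), $\ln\mu_i\le\sigma_i\le\ln\mu_{i+p-2n}$. Using the lower bound in (5) and the upper bound in (6), we obtain (14) and (15). This proves the theorem.

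Theorem 2 remains true when some $\mu_k$ vanish. In a basis where $m_D=(\mathrm{diag}\,d_k,\ 0)$, the matrix $\mathcal M$ is invertible exactly when the last $(N-n)\times(N-n)$ block of $M_R$ is invertible. Necessity follows by perturbing this block. For sufficiency, replace the zero masses by a small $\epsilon>0$, which preserves (14) and (15). Then take a convergent subsequence of the resulting matrices as $\epsilon\to0$.

Three consequences follow.

1. Every allowed spectrum can be realized with conserved CP and alternating CP parities. The masses and Dirac masses alone can never establish CP violation.

2. A unitary rotation of the flavour fields changes neither $\mu_k$ nor $d_k$. The unitary factor of the light neutrino mixing matrix can therefore be chosen at will, and its measured value adds no condition.

3. For $N=n$, conditions (14) and (15) are (5) and (6) for a single pair of lists. By Klyachko's theorem [16], they say that the $d_k^2$ are the singular values of

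$$\mathrm{diag}(\mu_1,\mu_3,\dots,\mu_{2n-1})\ V\ \mathrm{diag}(\mu_2,\mu_4,\dots,\mu_{2n})$$

for some unitary $V$. This is the exact form of (1). For $n=1$ it reduces to $d^2=mM$.

## VI. Three flavour neutrinos

Let $n=3$, $N\ge3$ and $x_k=d_k^2$. We write $m_k=\mu_k$ for $k\le3$ and $M_j=\mu_{3+j}$, and take all masses to be positive.

### A. The complete list of conditions

The Horn triples with one element are those with $i+j=k+1$. With two elements they are

$$(12,12,12),\ (12,13,13),\ (13,12,13),\ (13,13,23),\ (12,23,23),\ (23,12,23).$$

There is one triple with three elements. Thus (14) consists of thirteen inequalities:

$$
\begin{aligned}
x_1&\ge\mu_1\mu_2,\\
x_2&\ge\max(\mu_1\mu_4,\ \mu_2\mu_3),\\
x_3&\ge\max(\mu_1\mu_6,\ \mu_2\mu_5,\ \mu_3\mu_4),\\
x_1x_2&\ge\mu_1\mu_2\mu_3\mu_4,\\
x_1x_3&\ge\max(\mu_1\mu_2\mu_3\mu_6,\ \mu_1\mu_2\mu_4\mu_5),\\
x_2x_3&\ge\max(\mu_1\mu_2\mu_5\mu_6,\ \mu_1\mu_3\mu_4\mu_6,\ \mu_2\mu_3\mu_4\mu_5),\\
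x_1x_2x_3&\ge\mu_1\mu_2\mu_3\mu_4\mu_5\mu_6 .
\end{aligned}\tag{16}
$$

The thirteen inequalities (15) are obtained by reversing each inequality and substituting $x_k\to x_{4-k}$, $\mu_i\to\mu_{p+1-i}$. These 26 conditions are complete for every $N\ge3$.

For $N=3$ the last line of (16) becomes an equality. Dividing it by the two-factor inequalities turns both families into (2). No gap between light and heavy masses was assumed, so (2) also covers pseudo-Dirac neutrinos and light sterile neutrinos.

### B. The see-saw limit

At leading order the light mass matrix is $\kappa=-m_DM_R^{-1}m_D^T$. In this subsection $m_k$ and $M_j$ denote the singular values of $\kappa$ and $M_R$. Let $\rho_1\le\rho_2\le\rho_3$ be the numbers $m_1M_3$, $m_2M_2$, $m_3M_1$ in increasing order.

**Theorem 3.** *Matrices $m_D$ and $M_R$ with given positive $d_k$, $M_j$ and $m_k$ exist if and only if*

$$
\begin{gathered}
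x_3\ge\rho_3,\qquad x_2x_3\ge\rho_2\rho_3,\qquad x_1x_2x_3\ge\rho_1\rho_2\rho_3,\\
x_2\ge m_1M_1,\qquad x_1x_3\ge m_1m_2M_1M_2,
\end{gathered}\tag{17}
$$

*and, in addition,*

$$
\begin{aligned}
N=3:&\quad x_1x_2x_3=\rho_1\rho_2\rho_3,\\
N=4:&\quad x_1\le\min(m_2M_4,\ m_3M_3),\qquad x_1x_2\le m_2m_3M_3M_4,\\
N=5:&\quad x_1\le m_3M_5 .
\end{aligned}\tag{18}
$$

*For $N\ge6$ there is no additional condition.*

*Proof.* Insert the masses $(\epsilon m_k,\ M_j/\epsilon)$ into the 26 conditions. Those that do not depend on $\epsilon$ reduce to (17) and (18). All others hold for small $\epsilon$, since in every product in (16) at least half of the indices are $\le3$.

Let $\mathcal M_\epsilon$ have the blocks $m_D(\epsilon)$ and $M_R(\epsilon)/\epsilon$. Suppose that $m_D(\epsilon)\to m_D$ and $M_R(\epsilon)\to M_R$. Then

$$\epsilon\mathcal M_\epsilon\to0\oplus M_R,\qquad \epsilon\mathcal M_\epsilon^{-1}\to\kappa^{-1}\oplus0 .\tag{19}$$

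The second limit follows from block inversion when $M_R$ and $\kappa$ are invertible.

For necessity, take $m_D$ and $M_R$ independent of $\epsilon$. By (19), the masses of $\mathcal M_\epsilon$ are $\epsilon(m_k+o(1))$ and $(M_j+o(1))/\epsilon$. Theorem 2 gives (17) and (18) in the limit.

For sufficiency, Theorem 2 provides, for small $\epsilon$, a matrix $\mathcal M_\epsilon$ with Dirac masses $d_k$ and with masses exactly $(\epsilon m_k,\ M_j/\epsilon)$. The blocks $m_D(\epsilon)$ and $M_R(\epsilon)$ are bounded, so they converge along a subsequence. By the first limit in (19), $M_R$ has singular values $M_j$. The identity

$$|\det\mathcal M_\epsilon|=\epsilon^{3-N}\,|\det M_R(\epsilon)\,\det\kappa(\epsilon)|$$

gives $|\det\kappa|=m_1m_2m_3\ne0$. By the second limit in (19), $\kappa$ has singular values $m_k$. This proves the theorem.

For $N=3$ the conditions are

$$x_1x_2x_3=\rho_1\rho_2\rho_3,\qquad x_1\le\rho_1,\qquad x_3\ge\rho_3,\qquad m_1M_1\le x_2\le m_3M_3 .\tag{20}$$

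Their necessity also follows from the known inequalities for products of matrices [12,16]. Their sufficiency does not, because the two outer factors of $\kappa$ are transposes of each other.

Conditions (20) decide when the see-saw forces a hierarchy of light masses. As an example, take

$$d_1:d_2:d_3=1:q:q^2,\qquad M_1:M_2:M_3=1:h:h^2,\qquad q,h\ge1 .$$

Equal light masses must have the value $d_2^2/M_2$, and they satisfy (20) exactly when $h\le q^2$. For $h>q^2$, the bounds $m_3\ge x_1/M_1$ and $m_1\le x_3/M_3$ give $m_3/m_1\ge h^2/q^4$. Diagonal matrices attain this value. Therefore

$$\min\frac{m_3}{m_1}=\max\Big(1,\ \frac{h^2}{q^4}\Big).$$

Hierarchical Dirac masses thus do not imply the light hierarchy stated in [2], although avoiding it may require the tuning discussed in [4].

### C. Mixing of light and heavy neutrinos

We return to the exact physical masses. Write the first three rows of $\mathcal U$ as $(U_\nu,\Theta)$, where $U_\nu$ belongs to the three light states. Unitarity and the zero block of (3) give

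$$U_\nu U_\nu^\dagger+\Theta\Theta^\dagger=1,\qquad U_\nu mU_\nu^T+\Theta M\Theta^T=0,\tag{21}$$

where $m$ and $M$ are the diagonal matrices of masses.

Let $\sin\theta_k$ be the singular values of $\Theta$, with $\theta_1\le\theta_2\le\theta_3<\pi/2$. They measure the non-unitarity of $U_\nu$ [19]. Put $\tau_k=\tan^2\theta_k$. The matrix $T=U_\nu^{-1}\Theta$ satisfies

$$m=-TMT^T,\qquad TT^\dagger=(U_\nu^\dagger U_\nu)^{-1}-1,$$

so its singular values are $\tan\theta_k$. Conversely, any $T$ with $m=-TMT^T$ gives a solution of (21), namely $U_\nu=(1+TT^\dagger)^{-1/2}$ and $\Theta=U_\nu T$.

After diagonalization of $\kappa$ and $M_R^{-1}$, this is the problem solved by Theorem 3, with $x_k\to\tau_k$ and $M_j\to1/M_{N+1-j}$. Let $r_1\le r_2\le r_3$ be the numbers $m_1/M_{N-2}$, $m_2/M_{N-1}$, $m_3/M_N$ in increasing order.

**Theorem 4.** *The physical masses and the angles $\theta_k$ can occur together if and only if*

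$$
\begin{gathered}
\tau_3\ge r_3,\qquad \tau_2\tau_3\ge r_2r_3,\qquad \tau_1\tau_2\tau_3\ge r_1r_2r_3,\\
\tau_2\ge\frac{m_1}{M_N},\qquad \tau_1\tau_3\ge\frac{m_1m_2}{M_{N-1}M_N},
\end{gathered}\tag{22}
$$

*and, in addition,*

$$
\begin{aligned}
N=3:&\quad \tau_1\tau_2\tau_3=r_1r_2r_3,\\
N=4:&\quad \tau_1\le\min\Big(\frac{m_2}{M_1},\ \frac{m_3}{M_2}\Big),\qquad \tau_1\tau_2\le\frac{m_2m_3}{M_1M_2},\\
N=5:&\quad \tau_1\le\frac{m_3}{M_1}.
\end{aligned}
$$

*For $N\ge6$ there is no additional condition.*

We note three consequences.

1. For $N=3$ one has $\tau_2\le m_3/M_1$. Thus at most one angle can exceed the value given by $\tan^2\theta=m_3/M_1$. Two such angles require $N\ge4$, and three require $N\ge6$. This is a finite-mass version of the rank condition of Kersten and Smirnov [20].

2. The total mixing obeys
$$\sum_{l,j}|\Theta_{lj}|^2\ \ge\ \sum_{k=1}^3\frac{m_k}{m_k+M_{N-3+k}}$$
whenever the right-hand side is at most $1/2$. If $\tau_3>1$, the left-hand side exceeds $1/2$. Otherwise, the first line of (22) says that the $\ln\tau_k$ weakly majorize the $\ln r_k$, and the function $e^u/(1+e^u)$ is increasing and convex for $u\le0$. Three separate one-generation see-saws attain the bound.

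3. For $N=3$, let $s_1\le s_2\le s_3$ be the singular values of $\Theta M^{1/2}$. By (21), the singular values $y_1\le y_2\le y_3$ of $\Theta M\Theta^T$ obey $y_k\le m_k$. Conditions (20) with unit heavy masses give $s_1^2\le y_1\le m_1$ and $s_2^2\le y_3\le m_3$. These are the tree-level singular-value bounds underlying the tests of [9].

## VII. Conclusion

The see-saw formula (1) has been replaced by conditions (14) and (15), which are necessary and sufficient for any number of neutrino fields. For three generations they reduce to one equality and the twelve inequalities (2). No further condition on these masses can follow from the form of the mass term alone. The same is true of Theorem 4 for the masses and the light-heavy mixing angles.

The results hold at tree level and assume that the flavour fields have no Majorana mass term. They determine which spectra are possible, not which are natural. Two problems remain open: to describe the Dirac masses and the mixing angles jointly, and to prescribe the singular values of $M_R$ beyond leading order.
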